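\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\Pr{\mathbb{P}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\T{\mathcal{T}}
\def\D{\mathcal{D}}
\def\Sph{\mathbf{S}}
\def\0{\mathbf{0}}
\def\<{\langle}
\def\>{\rangle}

\title[The universality lower bound]{A short proof of the universality
lower bound for monotone cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

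\begin{abstract}
Balister, Bollob\'as, Morris and Smith proved that a critical monotone
cellular automaton on $\Z_n^d$ with resistance $r$ has critical probability at
least $(\log_{(r-1)} n)^{-(d-1)-o(1)}$, as part of their proof of the
Universality Conjecture. We give a short, self-contained proof of this theorem,
in which the $o(1)$ in the exponent is replaced by a constant factor in the
bound. The initial set is split into $r-1$ sparse layers, and a deterministic
argument adds the layers one at a time.
\end{abstract}

\maketitle

\section{Introduction}

According to the Universality Conjecture of Bollob\'as, Duminil-Copin, Morris
and Smith~\cite{BDMS}, a single integer determines the rough behaviour of a
monotone cellular automaton started from a sparse random set. Balister,
Bollob\'as, Morris and Smith confirmed the conjecture in three
papers~\cite{BBMSupper,BBMSsub,BBMSlower}. Here we give a short proof of the
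main theorem of~\cite{BBMSlower}, the lower bound for critical models. We work
in the setting of Bollob\'as, Smith and Uzzell~\cite{BSU}.

\begin{definition}\label{def:process}
A \emph{$d$-dimensional update family} $\U$ is a finite collection of
\emph{rules}, each a finite, non-empty subset of $\Z^d \setminus \{\0\}$.
Starting from a set $A_0 = A \subset \Z_n^d$ of \emph{infected} sites, put
\[
A_{t+1} := A_t \cup \{ x : x + X \subset A_t \text{ for some } X \in \U \}.
\]
We write $[A] := \bigcup_t A_t$, and call $A$ \emph{$\U$-closed} if $[A] = A$.
\end{definition}

Under $\Pr_p$, each site belongs to $A$ independently with probability $p$.
The \emph{critical probability} is
\[
p_c(\Z_n^d,\U) := \inf\big\{ p : \Pr_p\big( [A] = \Z_n^d \big) \ge 1/2 \big\}.
\]

The standard example is the $r$-neighbour model of Chalupa, Leath and
Reich~\cite{CLR}, in which $r$ infected neighbours are needed to infect a site.
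For $2 \le r \le d$ its critical probability has order
$(\log_{(r-1)} n)^{-(d-r+1)}$, where $\log_{(k)}$ is the $k$-fold iterated
logarithm. This was shown by Aizenman and Lebowitz~\cite{AL} for $r = 2$, by
Cerf and Cirillo~\cite{CC} for $d = r = 3$, and by Cerf and Manzo~\cite{CM} in
general. Sharp thresholds were later found in~\cite{Hol,BBM3d,BBDM}.

General families are classified as follows~\cite{BSU,BBPS,BDMS}. A unit vector
$u$ is \emph{stable} if no rule lies in the half-space
$\{ x : \< x,u \> < 0 \}$.

\begin{definition}
An update family is \emph{supercritical} if some open hemisphere contains no
stable direction, \emph{subcritical} if every hemisphere contains a non-empty
open set of stable directions, and \emph{critical} otherwise.
\end{definition}

\begin{theorem}[Balister, Bollob\'as, Morris and Smith]\label{thm:univ}
As $n \to \infty$, the critical probability $p_c(\Z_n^d,\U)$ is
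\begin{itemize}
\item[$(a)$] $n^{-\Theta(1)}$, if\/ $\U$ is supercritical;
\item[$(b)$] $(\log_{(r-1)} n)^{-\Theta(1)}$ for some
$r = r(\U) \in \{2,\dots,d\}$, if\/ $\U$ is critical;
\item[$(c)$] bounded away from zero, if\/ $\U$ is subcritical.
\end{itemize}
\end{theorem}

The upper bounds are in~\cite{BBMSupper}, and part~$(c)$ is in~\cite{BBMSsub},
with a second proof by Hartarsky and Szab\'o~\cite{HS}. Our subject is the
lower bound in~$(b)$. The method of Cerf and Cirillo needs pairs of opposite
stable directions, which a general family may lack, and the argument
of~\cite{BBMSlower} appears to be the only previous one that covers all
families. It is long. It develops a sub-additive notion of size for `icebergs'
of several types, a spanning algorithm and a form of Holroyd's
hierarchies~\cite{Hol}, and then bounds the probability that an iceberg is
spanned by induction on both its type and its size.

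The proof below needs no hierarchies, spanning events or correlation
inequalities, and it quotes no result about bootstrap percolation. Its main new
ingredient is a deterministic property of the initial set, which we call
\emph{tameness}, and which survives the addition of a sparse set in a weakened
form. Two further observations shorten the geometry. If icebergs are dilates of
fixed convex bodies, then sub-additivity is just the identity
$tQ + t'Q = (t+t')Q$. Also, the stable directions that we need can be found by
repeatedly peeling the cone of stable vectors.

Several ideas are borrowed. The tree of stable directions, the closed unions of
half-spaces along its paths, and the use of one type of iceberg for each vertex
all come from~\cite{BBMSlower}; two-dimensional icebergs appeared first
in~\cite{BDMS}. Our merging procedure is a version of the rectangles
process~\cite{AL} and the covering algorithm~\cite{BSU}. Splitting a random set
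into sparse layers goes back to G\'acs~\cite{Gacs} (see also Durand,
Romashchenko and Shen~\cite{DRS}), and was applied to subcritical families
in~\cite{BBPS,BBMSsub}. The closest relative of our probabilistic step is in
recent work of Koval and Peres~\cite{KP} on the $d$-neighbour model. They also
merge boxes around rare sites, and pass to an exponentially larger scale
wherever many separated rare sites occur together. Their deterministic step
counts nearest neighbours, and is specific to that model.

We recall the definition of $r(\U)$ in Section~\ref{sec:r}, and state the
theorem precisely in Section~\ref{sec:outline}. The proof occupies
Sections~\ref{sec:trees}--\ref{sec:proof}.

\section{The resistance of an update family}\label{sec:r}

The integer $r(\U)$ is defined by recursion on the dimension, so it is
convenient to allow an \emph{update family in $V$}, for any finite-dimensional
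Euclidean space $V$. By this we mean a finite (possibly empty) collection $\V$
of finite, non-empty subsets of $V \setminus \{\0\}$. Its \emph{stable cone} is
\[
K(\V) := \Big\{ u \in V : \max_{x \in X} \, \< x,u \> \ge 0
\text{ for every } X \in \V \Big\},
\]
and its stable directions are the unit vectors in $K(\V)$. Throughout, a
\emph{cone} is a set that is invariant under multiplication by positive
scalars. The following definition is from~\cite{BBMSupper,BBMSlower}; the
empty set counts as a sphere of dimension $-1$.

\begin{definition}\label{def:r}
Let $\Sph$ be a sphere, and let $\T$ be a set that meets $\Sph$ in a finite
intersection of finite unions of closed hemispheres. If $\Sph = \emptyset$,
then $r(\Sph;\T) := 1$. Otherwise
\[
r(\Sph;\T) := 1 + \min_H \, \max_{u \in H} \, \rho(u),
\]
where $H$ runs over the open hemispheres of $\Sph$. Here $\rho(u) := 0$ if
$u \notin \T$, and
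\[
\rho(u) := r\big( \{ v \in \Sph : \|v - u\| = \eta \} ; \T \big)
\]
for all sufficiently small $\eta > 0$ if $u \in \T$. The \emph{resistance} of
an update family $\V$ in $V$ is $r(\V) := r(\Sph;K(\V))$, where $\Sph$ is the
unit sphere of $V$.
\end{definition}

If $\U$ is critical then $r(\U) \ge 2$, since every open hemisphere contains a
stable direction. This is the only use that we make of criticality.

The recursion can be expressed in terms of update families. For a stable
direction $u$ of $\V$, define an update family in $u^\perp$ by
\[
\V_u := \Big\{ X \cap u^\perp : X \in \V, \
\max_{x \in X} \, \< x,u \> = 0 \Big\}.
\]

\begin{lemma}\label{lem:local}
If $u$ is a stable direction of\/ $\V$, then $K(\V)$ and $K(\V_u) + \R u$
agree on a neighbourhood of $u$, and $\rho(u) = r(\V_u)$.
\end{lemma}

\begin{proof}
Let $v$ be so close to $u$ that $\< x,v \>$ has the sign of $\< x,u \>$
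whenever $x \in X \in \V$ and $\< x,u \> \ne 0$. A rule with
$\max_{x \in X} \< x,u \> > 0$ then places no condition on $v$. Every other
rule has maximum $0$, and requires that $\< x,v \> \ge 0$ for some
$x \in X \cap u^\perp$. So $v \in K(\V)$ if and only if the orthogonal
projection of $v$ onto $u^\perp$ lies in $K(\V_u)$, which is the first
assertion.

The small sphere around $u$ in Definition~\ref{def:r} is the image of the unit
sphere of $u^\perp$ under a map $w \mapsto \alpha u + \beta w$ with
$\beta > 0$. We have just seen that the image of a unit vector $w$ lies in
$K(\V)$ exactly when $w \in K(\V_u)$. As Definition~\ref{def:r} is invariant
under such maps, $\rho(u) = r(\V_u)$.
\end{proof}

\section{The main theorem, and an outline of the proof}\label{sec:outline}

We shall prove the following theorem.

\begin{theorem}\label{thm:main}
Let\/ $\U$ be a critical $d$-dimensional update family with resistance $r$.
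There is a constant $c = c(\U) > 0$ such that, for all sufficiently large $n$,
\[
p_c(\Z_n^d,\U) \ge \frac{c}{(\log_{(r-1)} n)^{d-1}}.
\]
\end{theorem}

This implies the bound $(1/\log_{(r-1)} n)^{d-1+o(1)}$
of~\cite[Theorem~3.1]{BBMSlower}. For the $2$-neighbour model it is best
possible up to the value of $c$. Fix $\U$ and $r$ from now on.

\subsection{Sparse sets}

For the deterministic part of the proof we run the process of
Definition~\ref{def:process} on $\R^d$. Thus $[A]$ is defined for every
$A \subset \R^d$, and is the smallest $\U$-closed set containing $A$. If
$A \subset \Z^d$, then it is the usual closure in $\Z^d$. Put
\[
R := 2 \max\{ \|x\| : x \in X \in \U \},
\]
so that each set $\{x\} \cup (x + X)$ has diameter at most $R$. An
\emph{$R$-path} is a finite sequence of points of $\R^d$ in which consecutive
points are at distance at most $R$. We write $B(x,t)$ for the closed Euclidean
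ball, and $C \ge 2$ for a constant, depending only on $\U$, that will be fixed
in~\eqref{eq:C}.

\begin{definition}
Let $m$ be a positive integer, $\ell > 0$ and $Y \subset \R^d$. A point
$x \in Y$ is \emph{$(m,\ell)$-crowded in $Y$} if $Y \cap B(x,Cm\ell)$ contains
$m$ points whose pairwise distances all exceed $4\ell$. If $Y$ has no such
point, then it is \emph{$(m,\ell)$-sparse}.
\end{definition}

All that we need to know about the dynamics is contained in the next
statement.

\begin{prop}\label{prop:layers}
Let $m_0,\dots,m_{r-2}$ be positive integers, and put $\ell_0 := R$ and
$\ell_{k+1} := C m_k \ell_k$. If\/ $Y_k \subset \R^d$ is $(m_k,\ell_k)$-sparse
for each $0 \le k \le r-2$, then every $R$-path in
$[Y_0 \cup \dots \cup Y_{r-2}]$ has diameter at most $\ell_{r-1}$.
\end{prop}

In Section~\ref{sec:proof} we show by a union bound that the random set $A$ is
very likely to split into such layers, with $m_k \approx \log_{(r-1-k)} n$.

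\subsection{Adding one layer at a time}

To prove Proposition~\ref{prop:layers}, we would like to cover the last layer
by disjoint polytopes with stable faces. The earlier layers help these faces
to advance, but not by much, provided that they form only small clusters next
to an infected half-space. To check this we cover the previous layer. Near the
half-space we use polytopes that are partly submerged in it, and their faces
must in turn be controlled next to two half-spaces, and so on.

We therefore prove by induction that the first $k$ layers form only small
clusters outside any suitable union of at most $r-1-k$ half-spaces. The
suitable unions are chosen in Section~\ref{sec:trees}, the cover is built in
Section~\ref{sec:icebergs}, and the induction is carried out in
Section~\ref{sec:tame}.

\section{Bounding trees}\label{sec:trees}

In this section we select a finite tree of stable directions. It is a
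simplified form of the tree in~\cite[Section~4]{BBMSlower}; in particular, the
directions along a path need not be linearly independent.

\subsection{Peeling the stable cone}

\begin{definition}
Let $L$ be a subset of a Euclidean space $V$. A point $u \in L$ is
\emph{surrounded in $L$} if, for every neighbourhood $N$ of $u$, it lies in
the interior of $\conv(L \cap N)$ in $V$. Put $L^{(0)} := L$, and let
$L^{(k+1)}$ be the set of points of $L^{(k)}$ that are surrounded in
$L^{(k)}$.
\end{definition}

We shall use three properties of this operation.
\begin{itemize}
\item[(i)] If $L$ and $M$ agree on an open set, then $L^{(k)}$ and $M^{(k)}$
agree on that set.
\item[(ii)] If $L$ is a cone, then so is $L^{(k)}$.
\item[(iii)] If $u \ne \0$ and $L \subset u^\perp$, then
$(L + \R u)^{(k)} = L^{(k)} + \R u$, where $L^{(k)}$ is computed in $u^\perp$.
\end{itemize}
Each follows by iterating the case $k = 1$. That case of (i) and (ii) is
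immediate. For (iii), it is enough to consider product neighbourhoods, and
both convex hulls and interiors commute with Cartesian products.

\begin{lemma}\label{lem:peel}
If\/ $\V$ is an update family in $V$ and $0 \le k < r(\V)$, then
$\0 \in K(\V)^{(k)}$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $V$ and $\V$ at once. Write $K := K(\V)$.
Clearly $\0 \in K$, so let $1 \le k < r(\V)$. Then $V \ne \{\0\}$, and
$\0 \in K^{(k-1)}$ by the induction hypothesis.

By Definition~\ref{def:r} and Lemma~\ref{lem:local}, each open hemisphere
contains a stable direction $u$ with $r(\V_u) \ge k$. The induction hypothesis
gives $\0 \in K(\V_u)^{(k-1)}$, so $u \in (K(\V_u) + \R u)^{(k-1)}$ by~(iii).
By~(i) and Lemma~\ref{lem:local}, it follows that $u \in K^{(k-1)}$.

Thus $K^{(k-1)}$ meets every open half-space whose boundary contains $\0$.
By~(ii), so does $K^{(k-1)} \cap N$, for every neighbourhood $N$ of $\0$. By
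the supporting hyperplane theorem, $\0$ is interior to the convex hull of this
set. Hence $\0 \in K^{(k)}$.
\end{proof}

\subsection{Constructing the tree}

We refer to the vertices of the tree by their labels, although a label may
occur more than once.

\begin{lemma}\label{lem:tree}
There is a finite rooted tree $T$, with all leaves at depth $r-1$, whose root
is labelled $\0$ and whose other vertices are labelled by stable directions
of\/ $\U$, such that the following hold for every non-leaf vertex $u$.
\begin{itemize}
\item[$(a)$] If $v$ is a child of $u$ and $x \in X \in \U$, then
$\< x,u \> < 0$ implies $\< x,v \> < 0$.
\item[$(b)$] The following set is bounded:
\[
P(u) := \big\{ x \in \R^d : \< x,u \> \ge -1, \text{ and } \< x,v \> \le 1
\text{ for every child } v \text{ of } u \big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $K := K(\U)$. We build $T$ level by level, in such a way that the
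vertices at depth $i$ lie in $K^{(r-1-i)}$. The root does so by
Lemma~\ref{lem:peel}.

Let $u$ be a vertex at depth $i \le r-2$. The vectors $v$ that satisfy the
implication in~$(a)$ for all $x \in X \in \U$ form an open cone $N$ containing
$u$. Since $u$ is surrounded in $K^{(r-2-i)}$, there is a finite set
$F \subset K^{(r-2-i)} \cap N$ whose convex hull contains a ball
$B(u,\varepsilon)$ with $\varepsilon > 0$. (Take a small simplex around $u$,
and write each of its vertices as a finite convex combination.) Let the
children of $u$ be the vectors $v/\|v\|$ with $v \in F \setminus \{\0\}$. They
lie in $K^{(r-2-i)} \cap N$, since this is a cone, so they are stable and
satisfy~$(a)$.

If $\0 \ne x \in P(u)$, then $u + \varepsilon x/\|x\| \in \conv F$, and so
\[
\varepsilon \|x\| - 1 \le \big\< x, \, u + \varepsilon x/\|x\| \big\>
\le \max_{v \in F} \, \< x,v \> \le \max_{v \in F} \|v\|.
\]
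This proves~$(b)$.
\end{proof}

Fix such a tree $T$. Each $P(u)$ is convex and bounded, and contains
$B(\0,1)$. Working downwards from the root, we may therefore choose a dilate
$Q(u) = \lambda_u P(u)$, with $\lambda_u > 0$, for each non-leaf vertex $u$,
so that
\begin{equation}\label{eq:nested}
B(\0,9) \subset Q(\0) \qquad \text{and} \qquad Q(u) \subset Q(v)
\quad \text{for each non-leaf child $v$ of $u$}.
\end{equation}
The constant in the definition of sparseness is
\begin{equation}\label{eq:C}
C := 2 \max_u \, \diam Q(u).
\end{equation}

\begin{definition}
Let $0 \le s \le r-1$. A \emph{corner of depth $s$} is a set
\[
H = \H_1 \cup \dots \cup \H_s, \qquad
\H_i = \{ x \in \R^d : \< x,u_i \> \le a_i \},
\]
where $\0 = u_0 \to u_1 \to \dots \to u_s$ is a path from the root of $T$, and
$a_1,\dots,a_s$ are arbitrary real numbers. We write
$H_{\le i} := \H_1 \cup \dots \cup \H_i$. The corner of depth $0$ is the empty
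set.
\end{definition}

\begin{lemma}\label{lem:closed}
Every corner is $\U$-closed.
\end{lemma}

\begin{proof}
Suppose that $x \notin H$ and $x + X \subset H$ for some $X \in \U$. Since $X$
is non-empty, $s \ge 1$. Each $y \in X$ satisfies
$\< x+y,u_i \> \le a_i < \< x,u_i \>$ for some $i$. Then $\< y,u_i \> < 0$,
and so $\< y,u_s \> < 0$ by Lemma~\ref{lem:tree}$(a)$. This contradicts the
stability of $u_s$.
\end{proof}

\section{Icebergs}\label{sec:icebergs}

We next show how to cover a sparse set in the presence of a corner. Throughout
this section, $H = \H_1 \cup \dots \cup \H_s$ is a fixed corner of depth
$s \le r-2$. None of $u_0,\dots,u_s$ is a leaf, so we may put $Q_i := Q(u_i)$.
By~\eqref{eq:nested}, $Q_0 \subset Q_1 \subset \dots \subset Q_s$.

\begin{definition}
For $0 \le i \le s$, an \emph{iceberg of type $i$} is a set $z + tQ_i$, with
$z \in \R^d$ and $t > 0$, that meets $\H_i$ (if $i \ge 1$) and is disjoint
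from $\H_{i+1} \cup \dots \cup \H_s$.
\end{definition}

There is a canonical iceberg of each position and size. Given $z \in \R^d$ and
$t > 0$, let $i$ be the largest index such that $z + tQ_i$ meets $\H_i$, with
$i := 0$ if there is none, and set
\[
D(z,t) := z + tQ_i.
\]
For $h > i$, the set $z + tQ_h$ contains $D(z,t)$ and misses $\H_h$. So
$D(z,t)$ is an iceberg of type $i$, and its diameter is at most $Ct/2$
by~\eqref{eq:C}. When two such icebergs merge, their sizes simply add.

\begin{lemma}\label{lem:merge}
If $w \in D(z,t) \cap D(z',t')$, then
\[
D(z,t) \cup D(z',t') \subset D(z + z' - w, \, t + t').
\]
\end{lemma}

\begin{proof}
Call the two icebergs $D$ and $D'$, and let $i$ be the larger of their types.
Since $w$ lies in both, and since the $Q_h$ are nested and convex,
\[
D \cup D' \subset D + D' - w \subset z + z' - w + (t + t')Q_i.
\]
If $i \ge 1$ then the set on the right meets $\H_i$, because $D$ or $D'$ does.
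So $D(z + z' - w, t + t')$ has type at least $i$, and therefore contains this
set.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $Y$ be a finite $(m,\ell)$-sparse set. There is a finite collection $\D$
of pairwise disjoint icebergs, each of diameter at most $Cm\ell$, such that
every ball $B(y,5\ell)$ with $y \in Y$ lies in some $D \in \D$.
\end{lemma}

\begin{proof}
Let $F$ be a maximal subset of $Y$ whose pairwise distances all exceed
$4\ell$. Every point of $Y$ is within $4\ell$ of a point of $F$, so it is
enough to cover each ball $B(x,9\ell)$ with $x \in F$.

We maintain a partition of $F$ and, for each part $F'$, an iceberg of the form
$D(z,|F'|\ell)$ that contains $B(x,9\ell)$ for every $x \in F'$. We start with
the singletons $\{x\}$ and the icebergs $D(x,\ell)$, which are large enough
by~\eqref{eq:nested}. Whenever the icebergs of two parts intersect, we unite
the parts and replace their icebergs by the one given by
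Lemma~\ref{lem:merge}. This ends with a collection $\D$ of pairwise disjoint
icebergs.

No part ever has $m$ or more elements. Indeed, the first such part would have
at most $2m$ elements, so its iceberg would have diameter at most $Cm\ell$,
and its points would be $(m,\ell)$-crowded in $Y$. The bound on the diameters
follows.
\end{proof}

\section{Tame sets}\label{sec:tame}

We can now state the induction hypothesis.

\begin{definition}
Let $0 \le j \le r-1$ and $\ell \ge R$. A set $A \subset \R^d$ is
\emph{$(j,\ell)$-tame} if, for every corner $H$ of depth at most $j$, every
$R$-path in $[H \cup A] \setminus H$ has diameter at most $\ell$.
\end{definition}

In the presence of a tame set, each part of a corner has only a short-range
effect.

\begin{lemma}\label{lem:range}
Let $A$ be $(j,\ell)$-tame, let $H$ be a corner of depth at most $j$, and let
$G \subset H$. Then every $x \in [H \cup A] \setminus [G \cup A]$ is within
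$2\ell$ of a point of $H \setminus G$.
\end{lemma}

\begin{proof}
Put $Z := [G \cup A]$, and run the process from $Z \cup H$, whose closure is
$[H \cup A]$. Suppose that $y \notin Z \cup H$ is infected by the rule $X$.
Since $Z$ is $\U$-closed, $y + X$ contains a point outside $Z$, and this point
was infected before $y$. Repeating this step, starting at $x$, gives an
$R$-path $x = x_0,\dots,x_k$ in $[H \cup A] \setminus Z$ in which $x_k$, and
no earlier point, lies in $H$. As $G \subset Z$, we have
$x_k \in H \setminus G$. The earlier points form an $R$-path in
$[H \cup A] \setminus H$, so $\|x - x_k\| \le \ell + R \le 2\ell$.
\end{proof}

The next proposition is the heart of the proof. It says that adding a sparse
set costs one level of the tree.

\begin{prop}\label{prop:step}
Let $1 \le j \le r-1$. If $A$ is $(j,\ell)$-tame and $Y$ is $(m,\ell)$-sparse,
then $A \cup Y$ is $(j-1,Cm\ell)$-tame.
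\end{prop}

\begin{proof}
Fix a corner $H$ of depth at most $j-1$, and an $R$-path $\gamma$ in
$[H \cup A \cup Y] \setminus H$. Only finitely many points of $Y$ are needed
to infect $\gamma$, and subsets of sparse sets are sparse, so we may assume
that $Y$ is finite. Let $\D$ be given by Lemma~\ref{lem:cover}, and put
$Z := [H \cup A]$. For each $D \in \D$, of type $i$ say, define
\[
Y_D := \{ y \in Y : B(y,5\ell) \subset D \}, \qquad
Z_D := [H_{\le i} \cup A \cup Y_D], \qquad
E_D := Z_D \setminus Z.
\]
Note that the sets $Y_D$ cover $Y$, and that $E_D$ is disjoint from $H$. We
first show that $E_D$ stays well inside $D$.

\begin{claim}\label{clm:margin}
Let $D \in \D$ have type $i$. If $y \notin H_{\le i}$ is within $3\ell$ of a
point of $E_D$, then $y \in D$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:margin}]
For suitable real numbers $b$ and $b_v$, we have
\[
D = \big\{ x : \< x,u_i \> \ge b, \text{ and } \< x,v \> \le b_v
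\text{ for every child } v \text{ of } u_i \big\}.
\]
If $i = 0$ then the first inequality holds for all $x$. If $i \ge 1$ then it
holds for $y$, because $D$ meets $\H_i$ and $y \notin \H_i$, so
$b \le a_i < \< y,u_i \>$.

Now let $v$ be a child of $u_i$. The half-space
$\H := \{ x : \< x,v \> \le b_v - 5\ell \}$ contains $Y_D$, and so
\[
E_D \subset [H_{\le i} \cup \H \cup A] \setminus [H_{\le i} \cup A].
\]
Since $H_{\le i} \cup \H$ is a corner of depth $i + 1 \le j$,
Lemma~\ref{lem:range} shows that every point of $E_D$ is within $2\ell$ of
$\H$. Hence $y$ is within $5\ell$ of $\H$, that is, $\< y,v \> \le b_v$.
\end{proof}

In particular $E_D \subset D$. Moreover,
\begin{equation}\label{eq:apart}
\text{if a point of $E_{D'}$ is within $3\ell$ of a point of $E_D$, then
$D' = D$,}
\end{equation}
since the first point then lies in both $D'$ and $D$, and the icebergs are
disjoint. This lets us glue the sets $Z_D$ together.

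\begin{claim}\label{clm:glue}
The set $Z^* := Z \cup \bigcup_{D \in \D} E_D$ is $\U$-closed.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:glue}]
Suppose that $x + X \subset Z^*$, where $X \in \U$. If $x + X \subset Z$, then
$x \in Z$. Otherwise $x + X$ meets some $E_D$, with $D$ of type $i$ say. It
suffices to show that $x + X \subset Z_D$, for then $x \in Z_D \subset Z^*$.

Suppose instead that $y \in (x + X) \setminus Z_D$. Since $y$ is within
$R \le \ell$ of a point of $E_D$, by~\eqref{eq:apart} it lies in no $E_{D'}$.
Thus
\[
y \in Z \setminus Z_D \subset [H \cup A] \setminus [H_{\le i} \cup A].
\]
By Lemma~\ref{lem:range}, some $y' \in H \setminus H_{\le i}$ is within
$2\ell$ of $y$, and hence within $3\ell$ of a point of $E_D$. By
Claim~\ref{clm:margin}, $y' \in D$. But an iceberg of type $i$ is disjoint
from $H \setminus H_{\le i}$, a contradiction.
\end{proof}

Since $Z^*$ contains $H \cup A \cup Y$, it contains $\gamma$. Call a point of
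$\gamma$ \emph{old} if it lies in $Z$, and \emph{new} otherwise, so that each
new point lies in some $E_D$. Any run of consecutive old points is an $R$-path
in $[H \cup A] \setminus H$, and so has diameter at most $\ell$. If there are
no new points, then we are done.

Otherwise, successive new points are within $\ell + 2R \le 3\ell$ of each
other, so by~\eqref{eq:apart} they all lie in the same set $E_D$. Every point
of $\gamma$ is outside $H$ and within $\ell + R$ of a new point, so
$\gamma \subset D$ by Claim~\ref{clm:margin}. Therefore
$\diam \gamma \le Cm\ell$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
By Lemma~\ref{lem:closed}, the empty set is $(r-1,\ell_0)$-tame. By
Proposition~\ref{prop:step} and induction, $Y_0 \cup \dots \cup Y_{k-1}$ is
$(r-1-k,\ell_k)$-tame for each $k \le r-1$. Now take $k = r-1$ and
$H = \emptyset$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

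It remains to split a random set into sparse layers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c := e^{-2d-1}(6CR)^{-d}$. We show that if $n$ is large and
$p \le c\,(\log_{(r-1)} n)^{-(d-1)}$, then $\Pr_p([A] = \Z_n^d) \le n^{-d}$.

Set $m_k := \lceil \log_{(r-1-k)} n \rceil$ for $0 \le k \le r-2$, and define
$\ell_k$ as in Proposition~\ref{prop:layers}. The $m_k$ are increasing in $k$,
and tend to infinity with $n$. Moreover,
\begin{equation}\label{eq:scales}
m_k \le 2e^{m_{k-1}} \quad (1 \le k \le r-2), \qquad
\ell_k \le R\,(Cm_{k-1})^k \quad (1 \le k \le r-1).
\end{equation}
Since $m_{r-2} = \lceil \log n \rceil$, we may assume that $4\ell_{r-1} < n$.

Let $W_0 \subset \Z^d$ be the preimage of $A$ under the quotient map
$\Z^d \to \Z_n^d$, so that $[W_0]$ is the preimage of $[A]$. For
$0 \le k \le r-2$, let $W_{k+1}$ be the set of points that are
$(m_k,\ell_k)$-crowded in $W_k$, and put $Y_k := W_k \setminus W_{k+1}$. Then
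$Y_k$ is $(m_k,\ell_k)$-sparse, since a point that is crowded in $Y_k$ would
also be crowded in $W_k$. If $W_{r-1} = \emptyset$, then
$W_0 = Y_0 \cup \dots \cup Y_{r-2}$. In that case $[W_0] \ne \Z^d$ by
Proposition~\ref{prop:layers}, since $\Z^d$ contains $R$-paths of arbitrarily
large diameter. As $W_{r-1}$ is periodic, it follows that
\begin{equation}\label{eq:union}
\Pr_p\big( [A] = \Z_n^d \big) \le \Pr_p( W_{r-1} \ne \emptyset )
\le n^d q_{r-1},
\end{equation}
where $q_k := \Pr_p(x \in W_k)$, which does not depend on $x \in \Z^d$.

\begin{claim}\label{clm:q}
$q_{k+1} \le e^{-2dm_k}$ for each $0 \le k \le r-2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:q}]
The event $x \in W_k$ is determined by $W_0 \cap B(x,2\ell_k)$. This follows
by induction on $k$, because the event $x \in W_{k+1}$ is determined by
$W_k \cap B(x,\ell_{k+1})$, and $\ell_{k+1} + 2\ell_k \le 2\ell_{k+1}$.

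If $x \in W_{k+1}$, then $W_k$ contains $m_k$ of the at most
$(3\ell_{k+1})^d$ lattice points of $B(x,\ell_{k+1})$, with pairwise distances
exceeding $4\ell_k$. The balls of radius $2\ell_k$ around such points are
disjoint subsets of $B(x,2\ell_{k+1})$, and the lattice points of this ball
are distinct modulo $n$, because $4\ell_{r-1} < n$. So, for each choice of the
$m_k$ points, the events that they belong to $W_k$ are independent. Using
$\binom{N}{m} \le (eN/m)^m$ and $\ell_{k+1} = Cm_k\ell_k$, we obtain
\[
q_{k+1} \le \Big( e\,(3C\ell_k)^d \, m_k^{d-1} \, q_k \Big)^{m_k}.
\]
It therefore suffices to check that
\[
(3C\ell_k)^d \, m_k^{d-1} \, q_k \le e^{-2d-1}.
\]
For $k = 0$ this follows from the choice of $c$, since $\ell_0 = R$, $q_0 = p$
and $m_0 \le 2\log_{(r-1)} n$. For $k \ge 1$, by~\eqref{eq:scales} and
induction on $k$, the left-hand side is at most
\[
O\big( m_{k-1}^{kd} \big) \cdot e^{(d-1)m_{k-1}} \cdot e^{-2dm_{k-1}},
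\]
which tends to zero as $n \to \infty$.
\end{proof}

Since $m_{r-2} \ge \log n$, the claim gives $q_{r-1} \le n^{-2d}$.
By~\eqref{eq:union}, we have $\Pr_p([A] = \Z_n^d) \le n^{-d}$, and the theorem
follows.
\end{proof}

\end{document}
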